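# Annulus twists and knot traces: a proof by moving one 2-handle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Jong, Omae and Takeuchi proved that annulus twists along a Hopf band preserve the trace of a knot. We give a short proof. We regard a neighbourhood of a disk in $B^4$ as a 2-handle and isotope its attaching circle across an annulus. The proof needs no diagrams and no case distinctions. It extends no diffeomorphism from a boundary, so it does not use Cerf's theorem $\Gamma_4=0$. It applies unchanged to every $\pm1$-twisted annulus whose core is slice.

## 1. Introduction

All manifolds are smooth. Those of dimension 3 and 4 are oriented, and $\cong$ denotes orientation-preserving diffeomorphism. The trace $X_K(\gamma)$ is obtained from $B^4$ by attaching a 2-handle along the knot $K$ with framing $\gamma$.

Let $A\subset S^3$ be an embedded annulus. Its *twisting* $\ell$ is the linking number of its two boundary circles, oriented in parallel. Let $b$ be an embedded band that joins these two circles and otherwise meets $A$ only in ribbon arcs in $\operatorname{int}A$. Band surgery on $\partial A$ along $b$ gives a knot $K$, and we call $(A,b)$ a *presentation* of $K$. The immersed surface $A\cup b$ need not be orientable. It gives $K$ the *induced framing* $\gamma$. Twisting $n$ times along a slightly shrunken copy of $A$ produces a knot $K_n$, as recalled in Section 2.

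**Theorem.** *Suppose that $\ell=\pm1$ and that the core of $A$ is smoothly slice. Then*
$$X_K(\gamma)\cong X_{K_n}(\gamma)\qquad\text{for all } n\in\mathbb Z .$$

A *band presentation* $(A,b,c,\varepsilon)$ in the sense of [AJOT] consists of a planar annulus, a band, and an unknot $c$ with framing $\varepsilon=\pm1$ that encircles the annulus. Blowing down $c$ turns $A$ into a Hopf band, with unknotted core and $\ell=-\varepsilon$. So the Theorem contains the main theorem of Abe, Jong, Omae and Takeuchi [AJOT, Theorem 2.8] in full: both signs of $\varepsilon$, all the framings $\gamma\in\{0,\pm4\}$, and all $n$.

### Previous work

The three-dimensional statement $\partial X_K(\gamma)\cong\partial X_{K_n}(\gamma)$ goes back to Osoinach [O]; see also Teragaito [Te]. I know of the following approaches to the four-dimensional statement.

1. **Carving.** The proof in [AJOT] has four cases. It describes a diffeomorphism of the boundaries by Kirby moves and follows a framed meridian through them. A second Kirby calculation shows that carving along the image of this meridian yields $B^4$. The diffeomorphism is then extended by Akbulut's lemma [A], which rests on Cerf's theorem [C]. The same method treats a modified twist with other framings in [AJLO].

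2. **Dualizable patterns and RGB diagrams.** For $\gamma=0$, Miller and Piccirillo [MP] realize a single annulus twist by a dualizable pattern. They prove the trace theorem for such patterns with Akbulut's lemma. Piccirillo's diagrams [P], in which one 1-handle is cancelled in two ways, can replace that lemma, and Tagami [Ta] draws such a diagram for an annulus twist. One must still identify the second knot with $K_{\pm1}$. In [Ta] this is done by following a curve through Osoinach's homeomorphism and applying the Gordon–Luecke theorem. In a related direction, Casals, Etnyre and Kegel [CEK] use a contact annulus twist and explicit Weinstein handle moves to produce Legendrian knots with equivalent Stein traces.

3. **Torus surgery.** For $\gamma=0$, Nakamura [N, Theorem 2.7] shows by Kirby calculus that an annulus twist changes the trace by a torus surgery. By the fishtail lemma [G, Lemma 2.2], such a surgery is trivial in the presence of a suitable $\pm1$-framed disk. Together these suggest another route to the orientable case, including slice cores.

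### What is new

The contribution is the proof in Section 3. It constructs the four-dimensional diffeomorphism directly, and uses none of the results above, not even Osoinach's. The second knot needs no separate identification, because the surgery that appears is the one that defines the annulus twist. The extension to slice cores, which I have not seen stated, comes at no extra cost.

Several ideas are borrowed. The pair of pants used below is Osoinach's. Removing a disk from $B^4$ and recovering a ball in two ways is in the spirit of Akbulut and Piccirillo. The role of a $\pm1$-framed disk is familiar from the fishtail lemma.

### Background

For a framed link $L\subset\partial W$, write $W[L]$ for the 4-manifold $W$ with 2-handles attached along $L$. We use two textbook facts.

**(I)** *Let $J\cup J'$ be the boundary of an embedded annulus in $\partial W$. Give both knots the annulus framing plus $k$ right-handed twists. Then $W[J]\cong W[J']$.*

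Indeed, the annulus is an isotopy from one framed knot to the other, and isotopic attaching maps give diffeomorphic manifolds [GS, §4.1].

**(II)** *An orientation-preserving diffeomorphism of $S^3$ takes each framed knot to an isotopic framed knot.*

Indeed, the knot lies in a 3-ball, and any two orientation-preserving embeddings of a 3-ball in $S^3$ are isotopic [H, Chapter 8, §3].

## 2. The annulus twist

This section only recalls the definition and fixes notation.

Shrink $A$ slightly to an annulus $A'\subset\operatorname{int}A$ whose interior contains all the ribbon arcs. Write $\partial A'=c_1\cup c_2$. Then
$$P=(A\setminus\operatorname{int}A')\cup b$$
consists of two annuli joined by a band. It is an **embedded** pair of pants with boundary $c_1\cup c_2\cup K$, whether or not $A\cup b$ is orientable. It induces the framing $\gamma$ on $K$.

Let $N_i$ be a thin tubular neighbourhood of $c_i$, and put $E=S^3\setminus\operatorname{int}(N_1\cup N_2)$. Orient $c_1$ and $c_2$ in parallel. Let $\mu_i,\lambda_i\subset\partial N_i$ be the meridian and Seifert longitude. Each of $A'$ and $P$ meets $\partial N_i$ in one curve of slope
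$$a_i=\lambda_i+\ell\mu_i .$$

Let $\varphi\colon E\to E$ be the Dehn twist along the annulus $A'\cap E$. It is supported in a thin product neighbourhood of that annulus, where it rotates the parallel annuli through an angle running from $0$ to $2\pi$. The meridians $\mu_1$ and $\mu_2$ cross $A'$ in opposite directions. So, for a suitable direction of rotation,
$$\varphi^n(\mu_1+na_1)=\mu_1,\qquad \varphi^n(\mu_2-na_2)=\mu_2 .$$
The other direction only replaces $n$ by $-n$.

Let $Y_n$ be the Dehn filling of $E$ along $\mu_1+na_1$ and $\mu_2-na_2$. Then $\varphi^n$ extends to an orientation-preserving diffeomorphism $\Phi_n\colon Y_n\to S^3$, and by definition
$$K_n=\Phi_n(K)=\varphi^n(K).$$
The map $\varphi$ preserves $A\cap E$ and is the identity near $\partial A$. Hence $(A,\varphi^n(b))$ is a presentation of $K_n$, and $(K_n)_m=K_{n+m}$. Its induced framing $\gamma_n$ is the image of the framing $\gamma$ under $\Phi_n$.

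If $\ell=\pm1$, the filling slopes for $n=-\ell$ are
$$\mu_1-\ell a_1=-\ell\lambda_1,\qquad \mu_2+\ell a_2=\ell(\lambda_2+2\ell\mu_2).$$
In other words,
$$Y_{-\ell}\ \text{ is the surgery on } (c_1,c_2) \text{ with coefficients } (0,\,2\ell). \tag{1}$$

## 3. Proof of the Theorem

Give $K$ the framing $\gamma$. Give $c_2$ the framing $2\ell$, which is $a_2$ plus $\ell$ twists.

**Step 1. Regard part of $B^4$ as a 2-handle.** Let $D\subset B^4$ be a slice disk for $c_1$. For a Hopf band, take a spanning disk pushed into $B^4$. Choose a tubular neighbourhood $D\times D^2$ with $\partial D\times D^2=N_1$, and let $V$ be the closure of its complement. Then
$$\partial V=(S^3\setminus\operatorname{int}N_1)\cup U,\qquad U=D\times\partial D^2 .$$
The meridian $\partial D\times\{\mathrm{pt}\}$ of the solid torus $U$ bounds a disk disjoint from $D$, so it is $\lambda_1$. Thus $\partial V$ is the $0$-surgery on $c_1$.

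The piece $D\times D^2$ is a 2-handle attached to $V$ along the core $u$ of $U$. Its framing is given by the parallel curve $\{\mathrm{pt}\}\times\partial D^2=\mu_1$. With this framing on $u$,
$$B^4=V[u],\qquad X_K(\gamma)=V[K][u].$$

Since $U$ replaces $N_1$, the two induce the same orientation on their boundary torus, and we write $\mu_1\cdot\lambda_1=1$. Orient the meridian of $U$ as $m=-\ell\lambda_1$. Because $\ell^2=1$,
$$m\cdot a_1=1,\qquad \ell\mu_1=a_1+\ell m .$$
So $a_1$ is a longitude of $U$, and the framing of $u$ is $a_1$ plus $\ell$ twists.

**Step 2. Move the handle from $u$ to $c_2$.** Being a longitude, any curve of slope $a_1$ on $\partial U$ cobounds an annulus in $U$ with $u$. This gives two embedded annuli with boundary $u\cup c_2$.

* In $\partial V$, extend $A'\setminus\operatorname{int}N_1$ through $U$ to $u$. Call the result $F$.
* In $\partial(V[K])$, extend $P\setminus\operatorname{int}N_1$ through $U$ to $u$. Cap off its boundary circle at $K$ with a parallel copy of the core of the 2-handle on $K$. This is possible because $K$ is framed by $P$. Call the result $G$.

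Both annuli induce the framing $a_1$ on $u$ and $a_2$ on $c_2$. So, for either annulus, $u$ and $c_2$ both carry the annulus framing plus $\ell$ twists. Applying (I) to $F$ and to $G$ gives
$$V[c_2]\cong V[u]=B^4, \tag{2}$$
$$V[K][c_2]\cong V[K][u]=X_K(\gamma). \tag{3}$$

**Step 3. Attach the handles in the other order.** We have $V[K][c_2]=V[c_2][K]$. By (2) there is an orientation-preserving diffeomorphism $g\colon V[c_2]\to B^4$, so $V[c_2][K]\cong B^4[g(K)]$. By (1), the boundary of $V[c_2]$ is $Y_{-\ell}$. Apply (II) to the diffeomorphism $g\circ\Phi_{-\ell}^{-1}$ of $S^3$. It shows that the framed knot $g(K)$ is isotopic to $\Phi_{-\ell}(K)$, which is $K_{-\ell}$ with framing $\gamma_{-\ell}$. Together with (3), this gives
$$X_K(\gamma)\cong X_{K_{-\ell}}(\gamma_{-\ell}).$$

Applying this to the presentation $(A,\varphi^n(b))$ gives $X_{K_n}(\gamma_n)\cong X_{K_{n-\ell}}(\gamma_{n-\ell})$ for every $n\in\mathbb Z$. Since $\ell=\pm1$, all the manifolds $X_{K_n}(\gamma_n)$ are orientation-preservingly diffeomorphic. Their intersection forms $(\gamma_n)$ therefore agree, so $\gamma_n=\gamma$. ∎

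## 4. Remarks

Nothing in this section is needed for the Theorem.

**The proof in Kirby's notation.** Let $A$ be a Hopf band. To the framed knot $K$, add a cancelling pair consisting of $c_1$ with a dot and a $0$-framed meridian of $c_1$. Slide the meridian over the dotted circle, so that it becomes $a_1$ with framing $2\ell$. Slide it over $K$ along $P$, so that it becomes $c_2$ with framing $2\ell$. Since $c_1\cup c_2$ is a Hopf link, the pair cancels again. By (1), what remains is $K_{-\ell}$.

**The map on the boundary.** The result of [AJOT] is sometimes quoted with the addition that Osoinach's homeomorphism itself extends over the traces. This also follows from the proof above, if we now allow two standard results:

* every diffeomorphism of $S^3$ extends over $B^4$ [C];
* every diffeomorphism of a solid torus that fixes the boundary pointwise is isotopic to the identity relative to the boundary.

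Let $Q\subset\partial X_K(\gamma)$ be the union of $N_1$, $N_2$, a thin neighbourhood of $P$, and the surgery solid torus of $K$. It is a regular neighbourhood of the annulus obtained by capping off $P$, so it is a solid torus. Osoinach's map $\partial X_K(\gamma)\to\partial X_{K_n}(\gamma)$ is a twist along this annulus, supported in $Q$, followed by the map induced by $\Phi_n$. It therefore equals $\varphi^n$ outside $Q$. By the second result, this property determines it up to isotopy.

Take the isotopy in (3) to be supported near $G$. The resulting boundary map is then the identity outside $Q$. By the first result, we may choose $g$ to restrict to $\Phi_{-\ell}$ on the boundary. Our diffeomorphism $X_K(\gamma)\to X_{K_{-\ell}}(\gamma)$ then equals $\varphi^{-\ell}$ on $\partial X_K(\gamma)\setminus Q$. Composing such maps, or their inverses, gives a diffeomorphism $X_K(\gamma)\to X_{K_n}(\gamma)$ that equals $\varphi^n$ there. Its boundary map is isotopic to Osoinach's, which therefore extends.

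**Some hypothesis on $A$ is necessary.** Nakamura [N] constructs knots related by annulus twists whose $0$-traces are not diffeomorphic.
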